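# Eigenfunction restriction to submanifolds of maximal flats: an elementary proof

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of Yunfeng Zhang's theorem on the restriction of Laplace eigenfunctions on products of compact rank-one symmetric spaces to submanifolds of maximal flats. The proof covers all factors, all endpoints and the sharpness assertion. A three-term recurrence replaces the asymptotic analysis of Jacobi polynomials, and the pigeonhole principle replaces the equidistribution of lattice points.

## 1. Introduction

Let $M=M_1\times\dots\times M_r$, $r\ge2$, be a product of rank-one symmetric spaces of compact type. Let their dimensions be $2\le d_1\le\dots\le d_r$, and put $d=\sum d_i$. As in [Z], we use the standard metrics: a simply connected factor has diameter $\pi$, and a real projective space is the quotient of the unit sphere. Other scalings are treated in the closing remark.

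Submanifolds are nonempty, compact and $C^1$, possibly with boundary; the upper bounds then pass to their subsets. Implied constants may depend on $M,S,p,\varepsilon$, but not on the eigenvalue. Put
$$E_N=\ker(\Delta+N^2),\qquad \tau(\delta,p)=-\min\Big\{\frac1p,\frac{\delta-1}4\Big\}.$$

**Theorem.** *Let $S$ be a $k$-dimensional submanifold of a maximal flat of $M$, where $0\le k\le r$, and let $2\le p\le\infty$.*

**(a)** *For $N>1$, $f\in E_N$ and $\varepsilon>0$,*
$$\|f\|_{L^p(S)}\lesssim N^{\frac{d-2}2+\sum_{i=1}^k\tau(d_i,p)+\varepsilon}\,\|f\|_{L^2(M)}.$$
*If $r\ge5$, one may take $\varepsilon=0$.*

**(b)** *There are arbitrarily large $N$ and nonzero $f\in E_N$ with*
$$\|f\|_{L^p(S)}\gtrsim N^{\frac{d-2}2-\frac kp}\,\|f\|_{L^2(M)}.$$

*In particular, if $r\ge5$ and all $d_i\ge3$, then $\|f\|_{L^p(S)}\lesssim N^{\frac{d-2}2-\frac kp}\|f\|_{L^2(M)}$, and this estimate is sharp for every $S$.*

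### Previous results

Restriction estimates on general compact manifolds are due to Burq–Gérard–Tzvetkov [BGT] and Hu [Hu]. Their logarithmic loss in codimension two was removed by Chen–Sogge [CS] for geodesics in three-manifolds, and recently by Wang–Zhang [WZ] for all real-analytic manifolds and submanifolds.

The theorem above is Theorem 1.1 of Y. Zhang [Z], where sharpness is shown for open subsets of coordinate subtori. I know of no proof other than the one in [Z].

### What is new

The contribution is the proof. The table compares the two arguments.

| Step | In [Z] | Here |
|---|---|---|
| Factors of dimension $\ge3$ | Interior and Bessel-type asymptotics of Jacobi polynomials, Young's inequality, and a separate endpoint argument in dimension 3 | One three-term recurrence |
| Factors of dimension 2 | The same asymptotics and Hardy–Littlewood–Sobolev | The Legendre generating function and Cauchy–Schwarz |
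| Arbitrary $S$ | $TT^*$ and a positive expansion of the kernel | A supremum over the remaining variables |
| Sharpness | Derivative bounds for Jacobi polynomials and Pommerenke's equidistribution theorem | The reproducing kernel and pigeonhole, for every $S$ |

We assume no restriction theorem, no pointwise estimate for special functions, and no result of [Z]. We keep from [Z] the reduction to joint eigenfunctions by counting sums of squares.

## 2. Two classical facts

The symmetric spaces and the circle $\mathbb T=\mathbb R/2\pi\mathbb Z$ carry their invariant probability measures. We write $\|\cdot\|$ for the $L^2$ norm on a symmetric space and $\|\cdot\|_p$ for the norm of $L^p(\mathbb T)$.

**The spectrum in rank one** ([He, Ch. V, §4], [Gi], [Sz, (4.2.1), (4.3.3)]). Let $X$ be a simply connected compact rank-one symmetric space of dimension $\delta$ and diameter $\pi$. Define integers $a,b$ by the following table, in which $\ell\ge2$.

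| $X$ | $S^\ell$ | $\mathbb{CP}^\ell$ | $\mathbb{HP}^\ell$ | $\mathbb{OP}^2$ |
|---|---|---|---|---|
| $(a,b)$ | $(\ell-1,0)$ | $(\ell,\ell-1)$ | $(2\ell+1,2\ell-2)$ | $(11,4)$ |

Thus $a+b=\delta-1$ and $b\ge0$, and $a\ge2$ whenever $\delta\ge3$.

The eigenvalues of $-\Delta$ are $\lambda_n=n(n+a)$, $n\ge0$. With $(x)_n$ the rising factorial, the eigenspace $H_n$ has dimension
$$D_n=\frac{2n+a}{a}\cdot\frac{(a)_n}{n!}\cdot\frac{(\delta/2)_n}{(\delta/2-b)_n}\simeq(n+1)^{\delta-1}.$$

Let $K_x\in H_n$ be the reproducing kernel, so that $u(x)=\langle u,K_x\rangle$ for $u\in H_n$. Along any unit-speed geodesic $\gamma:\mathbb T\to X$, the addition formula says
$$\langle K_{\gamma(s)},K_{\gamma(t)}\rangle=D_n\Phi_n(s-t).\tag{1}$$
Here the spherical function $\Phi_n$ is a polynomial of degree $n$ in $\cos\theta$, with $\Phi_n(0)=1$. It satisfies the radial eigenvalue equation
$$\sin\theta\,(\Phi_n''+\lambda_n\Phi_n)+(a\cos\theta+b)\,\Phi_n'=0.\tag{2}$$

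The eigenspaces of $\mathbb{RP}^\delta$ are those of $S^\delta$ with $n$ even. Everything below therefore applies to $\mathbb{RP}^\delta$, with $n$ restricted to even values and $\gamma$ traversing a closed geodesic twice.

**Sums of squares** ([Gr]). For integers $r\ge2$ and $L\ge1$,
$$\#\{x\in\mathbb Z^r:|x|^2=L\}\lesssim L^{\frac r2-1+\varepsilon},\tag{3}$$
and one may take $\varepsilon=0$ if $r\ge5$.

## 3. One factor

**Lemma 1.** *For $u\in H_n$ and $2\le p\le\infty$,*
$$\|u\circ\gamma\|_p\lesssim(n+1)^{\frac{\delta-1}2+\tau(\delta,p)}\|u\|.$$

*Proof.* We may assume $n\ge1$ and $\|u\|=1$. Write $D=D_n$ and
$$\Phi_n(\theta)=\sum_m c_me^{im\theta}.$$
Then $c_{-m}=c_m$, $\sum c_m=1$, and $c_m=0$ for $|m|>n$.

The $m$-th Fourier coefficient of $u\circ\gamma$ is $\langle u,v_m\rangle$, where $v_m=\int_{\mathbb T}K_{\gamma(s)}e^{ims}\,ds$. By (1), the $v_m$ are mutually orthogonal and $\|v_m\|^2=Dc_m$. Hence $c_m\ge0$, and Bessel's inequality gives
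$$u(\gamma(\theta))=\sqrt D\sum_m\sqrt{c_m}\,\xi_me^{im\theta}\qquad\text{with}\quad\sum_m|\xi_m|^2\le1.\tag{4}$$
By Cauchy–Schwarz, $\|u\circ\gamma\|_\infty\le\sqrt D$.

Let $q=2$ if $\delta\ge3$, and $q=4$ if $\delta=2$. Then $\tau(\delta,p)=-1/\max(p,q)$ for $p\ge2$. By Hölder's inequality, it suffices to prove
$$\|u\circ\gamma\|_q\lesssim\sqrt D\,(n+1)^{-1/q}.\tag{5}$$

**The case $\delta\ge3$.** Taking the coefficient of $e^{im\theta}$ in (2) gives
$$\big(\lambda_n-(m-1)^2\big)c_{m-1}-\big(\lambda_n-(m+1)^2\big)c_{m+1}
=a(m-1)c_{m-1}+2bm\,c_m+a(m+1)c_{m+1}.\tag{6}$$
We use this identity twice. First, it rearranges to
$$(\lambda_n-\lambda_{m-1})(c_{m-1}-c_{m+1})=2m\big((a-2)c_{m+1}+bc_m\big)\ge0\qquad(1\le m\le n).$$
Thus $c_0\ge c_2\ge c_4\ge\cdots$ and $c_1\ge c_3\ge c_5\ge\cdots$.

Second, sum (6) over $m\ge1$. The left side telescopes to $\lambda_nc_0+(\lambda_n-1)c_1$. Since $\sum_{m\ge1}c_m\le\frac12$, we get
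$$\lambda_n(c_0+c_1)=2(a+b)\sum_{m=1}^nmc_m-(a-1)c_1\le(\delta-1)\,n.$$
Consequently, for every $m$,
$$c_m\le c_0+c_1\le\frac{\delta-1}{n+a}.$$
Now (5) follows from (4) and Parseval's identity.

**The case $\delta=2$.** Here $\Phi_n(\theta)$ is the Legendre polynomial $P_n(\cos\theta)$. Its generating function is
$$\sum_nP_n(\cos\theta)z^n=(1-ze^{i\theta})^{-1/2}(1-ze^{-i\theta})^{-1/2}.$$
Write $(1-z)^{-1/2}=\sum_{j\ge0}w_jz^j$. The nonzero coefficients $c_m$ are then $c_{2j-n}=w_jw_{n-j}$ for $0\le j\le n$. Moreover,
$$\sum_{j=0}^lw_jw_{l-j}=1,\qquad 0<w_j\le(2j+1)^{-1/2}.$$
The identity comes from squaring the series. The inequality follows by induction from $w_{j+1}/w_j=(2j+1)/(2j+2)$.

For any finitely supported sequence $(\eta_j)_{j\ge0}$, Parseval's identity for the square, followed by Cauchy–Schwarz, gives
$$\Big\|\sum_j\sqrt{w_j}\,\eta_je^{2ij\theta}\Big\|_4^4
=\sum_l\Big|\sum_{j=0}^l\sqrt{w_jw_{l-j}}\,\eta_j\eta_{l-j}\Big|^2
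\le\Big(\sum_j|\eta_j|^2\Big)^2.\tag{7}$$

Take $\eta_j=\sqrt{w_{n-j}}\,\xi_{2j-n}$ for $0\le j\le n/2$, and $\eta_j=0$ otherwise. For these $j$ we have $w_{n-j}\le(n+1)^{-1/2}$, so $\sum|\eta_j|^2\le(n+1)^{-1/2}$. By (7), the part of (4) with $m\le0$ has $L^4$ norm at most $\sqrt D\,(n+1)^{-1/4}$. Replacing $\theta$ by $-\theta$ gives the same bound for the part with $m>0$. This proves (5). ∎

The argument for (7) is the one behind Carleman's inequality [Ca], and (7) is a special case of Burbea's inequalities [Bu]. Turning a differential equation into a recurrence for cosine coefficients is also a classical device; see Clenshaw [Cl].

## 4. Proof of (a)

We add an index $i$ to objects belonging to $M_i$. A maximal flat is a product of closed geodesics. It is therefore the image of a finite Riemannian covering
$$\mathbb T^r\ni\theta\longmapsto(\gamma_1(\theta_1),\dots,\gamma_r(\theta_r)).$$
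We write $f(\theta)$ for the value of $f$ at this point. We also replace $S$ by its preimage in $\mathbb T^r$, which changes its $L^p$ norms by a constant factor.

The next lemma is the usual tensorization by Minkowski's inequality, with the exponents allowed to differ.

**Lemma 2.** *Let $V_i$ be an eigenspace on $M_i$ and let $2\le p_i\le\infty$. Suppose that $\|u\circ\gamma_i\|_{p_i}\le B_i\|u\|$ for all $u\in V_i$. Then every $f\in V_1\otimes\dots\otimes V_r$ satisfies*
$$\big\|\cdots\|f(\theta)\|_{L^{p_r}(d\theta_r)}\cdots\big\|_{L^{p_1}(d\theta_1)}\le B_1\cdots B_r\|f\|.$$
*The same holds with the norms taken in any other order.*

*Proof.* We use induction on $r$; the case $r=1$ is the hypothesis. Write $f=\sum_ju_j\otimes h_j$, where $(h_j)$ is an orthonormal basis of $V_2\otimes\dots\otimes V_r$. For fixed $\theta_1$, the induction hypothesis bounds the inner norms by $B_2\cdots B_r\big(\sum_j|u_j(\gamma_1(\theta_1))|^2\big)^{1/2}$. The triangle inequality in $L^{p_1/2}$ gives
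$$\Big\|\sum_j|u_j\circ\gamma_1|^2\Big\|_{p_1/2}\le\sum_j\|u_j\circ\gamma_1\|_{p_1}^2\le B_1^2\|f\|^2.$$
Other orders follow by relabelling the factors. ∎

We have the orthogonal decomposition
$$E_N=\bigoplus_{\mathbf n\in\Lambda_N}H_{\mathbf n},\qquad
H_{\mathbf n}=\bigotimes_{i=1}^r H_{i,n_i},\qquad
\Lambda_N=\Big\{\mathbf n:\sum_in_i(n_i+a_i)=N^2\Big\}.$$
Each $\mathbf n\in\Lambda_N$ satisfies $|\mathbf n|\le N$ and $\sum(2n_i+a_i)^2=4N^2+\sum a_i^2$. By (3),
$$|\Lambda_N|\lesssim N^{r-2+2\varepsilon},\qquad\text{with }\varepsilon=0\text{ allowed if }r\ge5.\tag{8}$$

By the inverse function theorem and compactness, $S$ is covered by finitely many pieces $S'$, each a graph of bounded slope over $k$ of the coordinates. Call these coordinates $\theta_I=(\theta_i)_{i\in I}$.

Let $g\in H_{\mathbf n}$ with $\mathbf n\in\Lambda_N$. Apply Lemmas 1 and 2 with $p_i=p$ for $i\in I$ and $p_i=\infty$ for $i\notin I$, taking the suprema first. This gives
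$$\|g\|_{L^p(S')}\lesssim\Big\|\sup_{(\theta_i)_{i\notin I}}|g(\theta)|\Big\|_{L^p(d\theta_I)}
\lesssim N^{\frac{d-r}2+\sum_{i\in I}\tau(d_i,p)}\|g\|.$$
Here we used that $\tau(d_i,\infty)=0$, that $n_i+1\le2N$, and that the exponents in Lemma 1 are positive.

Since $\tau(\delta,p)$ is nonincreasing in $\delta$, the sum over $I$ is at most $T=\sum_{i=1}^k\tau(d_i,p)$. For $f=\sum_{\mathbf n\in\Lambda_N}f_{\mathbf n}\in E_N$, the triangle inequality and Cauchy–Schwarz now yield
$$\|f\|_{L^p(S)}\lesssim N^{\frac{d-r}2+T}\sum_{\mathbf n\in\Lambda_N}\|f_{\mathbf n}\|
\le N^{\frac{d-r}2+T}\,|\Lambda_N|^{1/2}\,\|f\|.$$
Together with (8), this proves (a). ∎

## 5. Proof of (b)

Choose the parametrizations $\gamma_i$ so that $0\in S$. Let $N^2>1$ be an eigenvalue, and let $Z\in E_N$ be the reproducing kernel of $E_N$ at the point $\theta=0$. By (1),
$$Z(\theta)=\sum_{\mathbf n\in\Lambda_N}\prod_{i=1}^rD_{i,n_i}\Phi_{i,n_i}(\theta_i),\qquad \|Z\|^2=Z(0)=\dim E_N.$$

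We saw in Lemma 1 that each $\Phi_{i,n_i}$ has nonnegative Fourier coefficients, supported in $[-n_i,n_i]$. So the even function $Z(\theta)$ is a nonnegative combination of the functions $\cos(\mathbf m\cdot\theta)$ with $|\mathbf m|\le N$. Hence $Z(\theta)\ge Z(0)\cos1$ for $|\theta|\le1/N$. This ball meets $S$ in a set of measure $\gtrsim N^{-k}$. Thus, for every such eigenvalue,
$$\|Z\|_{L^p(S)}\gtrsim N^{-k/p}\,(\dim E_N)^{1/2}\,\|Z\|.\tag{9}$$

It remains to find large eigenspaces. For large $L$, consider the tuples $\mathbf n\in[L,2L]^r$ of even integers. There are $\gtrsim L^r$ of them, and each has $\dim H_{\mathbf n}\gtrsim L^{d-r}$. Their eigenvalues are integers of size $\simeq L^2$, so only $O(L^2)$ different eigenvalues occur. By the pigeonhole principle, some $N\simeq L$ has $\dim E_N\gtrsim L^{d-2}$. Inserting this in (9) proves (b). ∎

**Remark (other scalings).** Suppose the factors are rescaled, so that the Laplacian is $\sum s_i\Delta_i$ with $s_i>0$. Then $|\mathbf n|\lesssim N$ on $\Lambda_N$, and the only step of (a) that needs comment is (8).

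Choose a $\mathbb Q$-linear map $\phi:\operatorname{span}_{\mathbb Q}(s_1,\dots,s_r)\to\mathbb Q$ such that every $\phi(s_i)$ is a positive integer. To obtain one, send a basis to nearby rationals and clear denominators. On $\Lambda_N$, the form $\sum\phi(s_i)(2n_i+a_i)^2$ takes a single value, which is $O(N^2)$. The classical bound (3) holds for every fixed positive definite integral quadratic form in $r$ variables, so (8) and (a) remain true.

If the ratios $s_i/s_j$ are rational, the eigenvalues lie in a fixed multiple of $\mathbb Z$. The proof of (b) then applies as well, with a ball of radius $c/N$ for a small constant $c>0$.
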